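\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hR}{\widehat{R}}

\begin{document}
\title{Graph Learning over Partially Observed Diffusion Networks:
The Exact Sample Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many time samples are needed to recover the graph linking the probed nodes of a Gaussian diffusion network when a constant fraction of the nodes is latent. For an undirected Erd\H{o}s--R\'enyi graph with $N$ nodes and connection probability $p$, Matta, Santos and Sayed showed that order $(Np)^2\log N$ samples suffice if the degrees concentrate. We determine the exact threshold $n^\star$, including its constant. With $(1+\epsilon)n^\star$ samples, an explicit estimator that knows none of the system parameters recovers the probed subgraph with probability tending to one. With $(1-\epsilon)n^\star$ samples, every estimator succeeds with probability tending to zero. When the degrees concentrate, this holds for every regular combination rule whose weights are set by the degrees, including the Laplacian and Metropolis rules. For the Laplacian rule it holds without degree concentration, from constant average degree up to dense graphs. Both undirected and directed graphs are covered. We also prove that the Granger, one-lag and residual estimators remain structurally consistent in the very sparse regime under the two standard rules, and that under the Laplacian rule the last two are universally consistent only when the degrees concentrate.
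\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} nodes of a diffusion network repeatedly average the states of their neighbors and add fresh noise. An observer who records some of the nodes wants to know which of them are linked. The difficulty is that the latent nodes keep acting on the probed ones, and so create correlations between nodes that are not linked.

Matta, Santos and Sayed~\cite{MSS} proved that this difficulty can be overcome over an undirected Erd\H{o}s--R\'enyi graph with $Np/\log N\to\infty$, the regime in which all degrees are asymptotically equal. They showed that three matrix estimators separate the connected pairs from the disconnected ones, and that order $(Np)^2\log N$ samples suffice for exact recovery~\cite[Thms.~2 and~3]{MSS}. Among the problems they left open are the fundamental limit on the number of samples, the behavior at lower connectivity, and directed graphs.

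This article addresses these three problems. Its main result is a sharp threshold for exact recovery. In the setting of~\cite{MSS}, with row sum $\rho$ and edge weights close to $\kappa/(Np)$, the threshold is
\begin{equation}\label{eq:intro}
\boxed{n^\star=\frac{1-(\rho-\kappa)^2}{\kappa^2}\,(Np)^2
\Big(\sqrt{\log N^2}+\sqrt{\log (N^2p)}\Big)^2}
\end{equation}
At lower connectivity the threshold is given by a two-variable maximization, which identifies the edges that are hardest to detect.

\section{Related Work}
\subsection{Graph Learning under Full Observability}
Bento, Ibrahimi and Montanari gave upper and lower bounds on the time needed to learn a linear stochastic system~\cite{BIM1,BIM2}. Kang and Hajek studied lower bounds for support recovery in Gaussian autoregressive networks~\cite{KH}. The closest lower bound that we know is due to Du, Ha and Sol\'e-Pi~\cite{DHS}. For the fully observed voter model on a directed Erd\H{o}s--R\'enyi graph of polynomial degree, they proved that the required number of effective rounds is $(Np)^2\log N$ up to constant factors, by comparing the true graph with graphs in which an edge is moved. A sum of two square roots as in~\eqref{eq:intro} is familiar from variable selection in the Gaussian sequence model; see Butucea \emph{et al.}~\cite{BNST}.

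\subsection{Graph Learning under Partial Observability}
Systems with latent time series were treated by convex optimization in~\cite{JS}. The Granger estimator was analyzed over sparse connected random graphs in~\cite{MS,SMS}, under degree concentration in~\cite{MSS}, and over preferential attachment graphs in~\cite{CMS}. Chen, Wang and Shen~\cite{CWS} observed that for a \emph{symmetric} combination matrix the difference of the lag-one and lag-three correlation matrices is exactly proportional to that matrix. This settles identifiability for undirected graphs, and it was extended to colored noise in~\cite{SRSM}. The identity does not hold for directed graphs. These works give sufficient conditions. We know of no matching converse for the model of~\cite{MSS}, even up to constants.

\subsection{Main Advances}
{---} We prove a strong converse and a matching achievability result with the same constant (Theorem~\ref{th:main}). The estimator is explicit and has no tuning parameter.

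{---} For the Laplacian rule we remove the hypothesis of degree concentration. The threshold is exact in the very sparse and disconnected regimes as well.

{---} The same theorem covers directed graphs.

{---} We settle the two very-sparse-regime entries left open in the summary table of~\cite{MSS}, for the Laplacian and Metropolis rules (Theorem~\ref{th:three}).

The converse combines degree-preserving switchings, a standard device for random graphs~\cite{MW}, with an interpolation bound for maxima of Gaussian quadratic forms, whose method comes from~\cite{Cha,NPV,Koi}. Our expansion of matrix products plays the role of the recursions in~\cite{MSS}.

\subsection{Outline}
Section~\ref{sec:model} gives the model and Section~\ref{sec:est} the estimator. Sections~\ref{sec:sample} and~\ref{sec:three} state the results. The proofs are in the appendices.

\emph{Notation.} Limits are taken as $N\to\infty$, and w.h.p.\ means with probability tending to one. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the largest absolute column sum. The $i$th basis vector is $\ee_i$, and $\log_+=\max(\log,0)$. The symbols $O(\cdot)$ and $o(\cdot)$ are uniform over nodes. Constants may depend on $\rho,\kappa,\xi$ and the sequence $p_N$.

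\section{Dynamical System and Random Graph Model}\label{sec:model}
The graph $G$ has adjacency entries $g_{ij}$ for $i\ne j$, where $g_{ij}=1$ means that node $i$ uses the state of node $j$. In the \emph{undirected} model, $g_{ij}=g_{ji}$ and the entries with $i<j$ are independent Bernoulli$(p)$ variables, $p=p_N$. In the \emph{directed} model all entries are independent Bernoulli$(p)$. We treat both at once by setting
\[
\iota=1\ \text{(undirected)},\qquad \iota=0\ \text{(directed)}.
\]
The degree of $i$ is $d_i=1+\sum_{j\ne i}g_{ij}$, with extreme values $d_{\min}$ and $d_{\max}$. The out-degree of $j$ is $\sum_{i\ne j}g_{ij}$.

\begin{assumption}[Connection probability]\label{as:p}
$\liminf Np>0$, $\limsup p<1$, and $Np/\log N\to c\in[0,\infty]$.
\end{assumption}
The existence of $c$ can always be arranged by passing to subsequences. The concentration regime of~\cite{MSS} is $c=\infty$. Their very sparse regime lies in $1\le c<\infty$.

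\begin{definition}[Combination rules]
Fix $0<\kappa\le\rho<1$ and put $\zeta=\rho-\kappa$. A rule $G\mapsto A$ is \emph{regular} if $A$ is nonnegative, is symmetric when $\iota=1$, and satisfies
\[
\sum_j a_{ij}=\rho,\qquad
\frac{\kappa\,g_{ij}}{d_{\max}}\le a_{ij}\le\frac{\kappa\,g_{ij}}{d_{\min}}\quad(i\ne j).
\]
It is \emph{degree-based} if $a_{ij}=g_{ij}\varphi_{ij}(d_1,\dots,d_N)$ for $i\ne j$, for some functions $\varphi_{ij}$.
\end{definition}
For $\iota=1$, the regular rules are those of~\cite{MSS}. The Laplacian rule $\varphi_{ij}=\kappa/d_{\max}$ and the Metropolis rule $\varphi_{ij}=\rho/\max(d_i,d_j)$, for which $\kappa=\rho$, are regular and degree-based.

Given $G$, the state is the stationary solution of
\begin{equation}\label{eq:var}
y(t)=A\,y(t-1)+\sigma x(t),
\end{equation}
where the $x(t)$ are independent standard Gaussian vectors. Its correlation matrices are
\[
R_0=\sigma^2\sum_{k\ge0}A^k(A^\top)^k,\qquad R_k=\E[y(t+k)y(t)^\top\mid G]=A^kR_0 .
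\]
The probed set $\cS$ is deterministic, has size $S$ with $S/N\to\xi\in(0,1)$, and has complement $\cS'$. The data are $Y=(y_i(t):i\in\cS,\ 0\le t\le n)$. The target is the induced subgraph $G_\cS$, whose edges we call \emph{probed edges}.

\section{Proposed Estimator}\label{sec:est}
Define the sample correlations
\[
\hR_0=\frac1n\sum_{t=0}^{n-1}y(t)y(t)^\top,\qquad
\hR_k=\frac1{n-k+1}\sum_{t=0}^{n-k}y(t+k)y(t)^\top\quad(k\ge1).
\]
Only entries indexed by $\cS$ are used. Let $\mathcal P$ be the set of pairs of distinct probed nodes, unordered if $\iota=1$ and ordered if $\iota=0$. Put $\alpha_S=1/\log\log S$. The estimator has three steps.

\emph{1) Scores.} Fit a scalar autoregression at each node and correlate its residual with the past of the other nodes:
\begin{gather}
\widehat z_i=\frac{[\hR_1]_{ii}}{[\hR_0]_{ii}},\qquad
\widehat\sigma_i^2=(1-\widehat z_i^{\,2})[\hR_0]_{ii},\qquad
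U_{ij}=[\hR_1]_{ij}-\widehat z_i[\hR_0]_{ij},\notag\\
T_{ij}=\frac{\sqrt n\,(U_{ij}+\iota U_{ji})}
{\sqrt{\widehat\sigma_i^2[\hR_0]_{jj}+\iota\,\widehat\sigma_j^2[\hR_0]_{ii}}}.\label{eq:T}
\end{gather}
We set $T_{ij}=0$ if the radicand is not positive.

\emph{2) Calibration.} Let $\widehat b$ be the $\lceil\alpha_S|\mathcal P|\rceil$-th smallest score, and let $\widehat\mu=\max_{\mathcal P}T_{ij}-\widehat b$. Rank the nodes by variance:
\[
K_i=\#\{k\in\cS:\ [\hR_0]_{kk}\le(1+\alpha_S)[\hR_0]_{ii}\}.
\]

\emph{3) Decision.} The estimate $\widehat G$ contains the pair $(i,j)$ if and only if
\begin{equation}\label{eq:rule}
\boxed{T_{ij}-\widehat b>\sqrt{2\log(K_iK_j)}+\alpha_S\,\widehat\mu}
\end{equation}
The estimator does not use $N,p,\rho,\kappa,\sigma$ or the rule. It costs $O(S^2(n+\log S))$ operations.

\begin{remark}[Role of the three steps]
The statistic $U_{ij}$ interpolates between the one-lag estimator ($\widehat z_i=0$) and the residual estimator ($\widehat z_i=1$) of~\cite{MSS}. Subtracting $\widehat b$ removes the common bias that appears over dense graphs. The ranks matter when degrees fluctuate. Under the Laplacian rule a node of high degree has a small self-weight and a small variance, so its edges are harder to see. Such nodes are rare, and a weighted union bound lets us test their pairs at a lower level.
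\end{remark}

\section{Sample Complexity}\label{sec:sample}
We first define a degree scale $D$ and a profile $q(s)$, $s\ge0$. The maximum degree is close to $D$, and for $c<\infty$ about $N^{1-s}$ nodes have degree at least $q(s)D$.
\begin{itemize}
\item If $c=\infty$, let $D=Np$ and $q(s)=1$.
\item If $0<c<\infty$, let $\delta(s)\ge c$ solve $\delta\log(\delta/c)-\delta+c=s$. Let $D=\delta(1)\log N$ and $q(s)=\delta(s)/\delta(1)$.
\item If $c=0$, let $D=\log N/\log\big(\frac{\log N}{Np}\big)$ and $q(s)=s$.
\end{itemize}
For $u,s\in[0,1]$ put
\[
\psi(u)=\frac1{1-(\rho-\kappa u)^2},\qquad V(s)=\psi(q(s)),\qquad
L(u)=\sqrt{2\log N^{2-u}}+\sqrt{2\log_+(N^{2-u}p)} .
\]
The threshold is
\begin{equation}\label{eq:nstar}
\boxed{n^\star=\frac{D^2}{\kappa^2}\,
\max_{s,s'\ge0,\ s+s'\le1}\ \frac{L(s+s')^2}{V(s')+\iota V(s)}}
\end{equation}
In all cases $n^\star$ is of order $D^2\log N$.

\begin{theorem}[Exact sample threshold]\label{th:main}
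Consider either the undirected or the directed model under Assumption~\ref{as:p}. Let the rule be any regular rule if $c=\infty$, and the Laplacian rule if $c<\infty$. Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[i)] If $n\ge(1+\epsilon)n^\star$, the estimator~\eqref{eq:rule} satisfies $\P[\widehat G=G_\cS]\to1$.
\item[ii)] If $n\le(1-\epsilon)n^\star$ and the rule is degree-based, every estimator $\widetilde G(Y)$ satisfies $\P[\widetilde G=G_\cS]\to0$. This includes estimators that know the rule and all parameters.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:ach} and~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}[Concentrated degrees]
For $c=\infty$ the maximum is at $s=s'=0$. It gives~\eqref{eq:intro} for undirected graphs, and twice that value for directed graphs. For example, the undirected Metropolis rule with constant $p$ has $n^\star\sim8(Np)^2\log N/\rho^2$. The threshold does not depend on the probed fraction $\xi$. Part i) holds for all regular rules and part ii) holds for the Laplacian rule. Hence~\eqref{eq:intro} is also the exact worst-case sample complexity over the whole class of rules in~\cite{MSS}.
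\end{remark}

\begin{remark}[Fluctuating degrees]
For $c<\infty$,
\[
n^\star\sim\frac{2D^2\log N}{\kappa^2}\max_{s+s'\le1}
\frac{\big(\sqrt{2-s-s'}+\sqrt{1-s-s'}\big)^2}{V(s')+\iota V(s)} .
\]
If $0<c<\infty$, then $q(s)-q(0)$ is of order $\sqrt s$ near zero, so the maximum is never at the origin. The threshold is then set by a vanishing fraction of the edges, attached to nodes of atypically high degree. For constant average degree, $n^\star$ is of order $(\log N)^3/(\log\log N)^2$.
\end{remark}

For other undirected rules with $c<\infty$ we obtain the order of growth. Part i) below is a direct consequence of the identity of~\cite{CWS}, and is recorded for comparison with part ii).

\begin{theorem}[Order of growth]\label{th:order}
Consider the undirected model under Assumption~\ref{as:p}. There is a constant $C$ such that:
\begin{enumerate}
\item[i)] For any regular rule and $n\ge CD^2\log N$, thresholding $[\hR_1-\hR_3]_\cS$ at $\sigma^2\kappa/(2D)$ recovers $G_\cS$ w.h.p.
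\item[ii)] For the Metropolis rule and $n\le C^{-1}D^2\log N$, every estimator succeeds with probability tending to zero.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rest}.
\end{IEEEproof}

\section{Structural Consistency without Degree Concentration}\label{sec:three}
The limiting estimators of~\cite{MSS} are
\[
\widehat A^{\rm Gra}=[R_1]_\cS([R_0]_\cS)^{-1},\qquad
\widehat A^{\rm lag}=[R_1]_\cS,\qquad
\widehat A^{\rm res}=[R_1-R_0]_\cS .
\]
Such an estimator is \emph{locally structurally consistent}, with bias $\eta$ and gap $\Gamma>0$, if after a deterministic rescaling its entries are w.h.p.\ at most $\eta+o(1)$ on all disconnected pairs and at least $\eta+\Gamma-o(1)$ on all connected pairs. It is \emph{universally} consistent if the two groups of entries converge uniformly to $\eta$ and $\eta+\Gamma$.

\begin{theorem}[The three estimators at low connectivity]\label{th:three}
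Consider the undirected model under Assumption~\ref{as:p} with $c<\infty$. Let the rule be Laplacian, or Metropolis with $c\ge1$. Then w.h.p., for all distinct $i,j\in\cS$,
\begin{align*}
\widehat a^{\rm Gra}_{ij}&=a_{ij}+o(1/D),\\
\widehat a^{\rm lag}_{ij}&=\sigma^2a_{ij}\,\frac{1+a_{ii}a_{jj}}{(1-a_{ii}^2)(1-a_{jj}^2)}+o(1/D),\\
\widehat a^{\rm res}_{ij}&=\frac{\sigma^2a_{ij}}{(1+a_{ii})(1+a_{jj})}+o(1/D).
\end{align*}
Thus all three are locally structurally consistent, with scaling $D$, zero bias, and gaps at least $\kappa$, $\sigma^2\kappa$ and $\sigma^2\kappa/(1+\rho)^2$. Under the Laplacian rule the Granger estimator is universally consistent, and the other two are not.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rest}.
\end{IEEEproof}

Together with~\cite[Thm.~2]{MSS}, this shows that under the Laplacian rule the one-lag and residual estimators are universally consistent if and only if $c=\infty$.

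\section{Concluding Remarks and Open Issues}
Exact recovery under partial observability has a sharp sample threshold, and a parameter-free estimator attains it. Under the Laplacian rule, degree concentration simplifies the formula for the threshold but is not needed for learning.

Several questions remain. For the Metropolis rule with $c<\infty$ we have found the order of the threshold in the undirected model, but not its constant. The converse uses Gaussian noise and weights that are determined by the degrees. The ranges $Np\to0$ and $p\to1$ are not covered. Finally, the results are first-order asymptotics. They do not describe the critical window or the performance at moderate $N$.

\appendices
\section{Useful Properties of the Random Graph}
In all proofs we take $\sigma=1$, which costs nothing because~\eqref{eq:rule} is scale invariant. We write
\begin{gather*}
z_i=a_{ii},\qquad Z=\diag(z_i),\qquad W=A-Z,\qquad v_i=(1-z_i^2)^{-1},\\
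w=\kappa/D,\qquad \ell=\sqrt{\log N},\qquad\theta=(\log N)^{-1/3},\qquad r=(1+\rho)/2 .
\end{gather*}
Assumption~\ref{as:p} gives $\log N/(2\log\log N)\le D\le N^{1+o(1)}p$ for large $N$. In particular $\sqrt w=O(\theta)$.

Suppose $c<\infty$, and let $X$ be binomial with $(1+o(1))N$ trials and success probability $p$. For $k=O(\log N)$ with $\liminf k/(Np)>1$, the Chernoff bound and Stirling's formula give
$\log\P[X\ge k]=-k\log\frac k{Np}+k-Np+o(\log N)$. Hence, for fixed $s>0$,
\begin{equation}\label{eq:tail}
\P[X\ge(q(s)+o(1))D]=N^{-s+o(1)} .
\end{equation}

\begin{lemma}[Typical graphs]\label{lem:typ}
Under the hypotheses of Theorem~\ref{th:main}, the following hold w.h.p.
\begin{enumerate}
\item[a)] $d_{\max}=(1+o(1))D$, all out-degrees are at most $2D$, and $a_{ij}=(1+o(1))wg_{ij}$ for $i\ne j$. If $c=\infty$, then $v_i=\psi(1)+o(1)$. If $c<\infty$, then $v_i=\psi((d_i-1)/d_{\max})$.
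\item[b)] $\|A^k\|_1=O(r^k)$, uniformly in $k\ge0$. Consequently $\|A^k\|=O(r^k)$.
\item[c)] Put $\beta=0$ if $Np\le N^{1/3}$, and $\beta=\kappa^2/N$ otherwise. For $W'\in\{W,W^\top\}$, $m\ge0$ and $i\ne h$,
\[
[WZ^mW']_{ih}=\beta\zeta^m+O\big((m+1)\rho^m\theta w\big).
\]
If $\beta\ne0$, then also $z_i=\zeta+O(\theta)$, and all column sums of $A$ are $\rho+O(\theta)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Let $c=\infty$ and $\varepsilon=\sqrt{\log N/(Np)}$. By Bernstein's inequality and a union bound, all degrees and out-degrees are $Np(1+O(\varepsilon))$. So the edge weights are $w(1+O(\varepsilon))$, the self-weights are $\zeta+O(\varepsilon)$, and the column sums are $\rho+O(\varepsilon)$.

Let $c<\infty$. The upper bounds on degrees and out-degrees follow from~\eqref{eq:tail} with $s>1$. For the lower bound, fix a set of $\lfloor N/\log N\rfloor$ nodes. Their numbers of neighbors outside the set are independent. By~\eqref{eq:tail}, for each $s<1$ one of them is w.h.p.\ at least $q(s)D$. The other claims follow from the form of the Laplacian rule.

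b) The second claim follows from the first, since $\|A^k\|^2\le\rho^k\|A^k\|_1$. The first is immediate if $A$ is symmetric or $c=\infty$. It remains to treat the directed Laplacian rule with $c<\infty$.

Let $o_j$ be the out-degree of $j$ and $\delta_0=(1-\rho)/4$. Call $j$ \emph{atypical} if $o_j-(d_j-1)>\delta_0D$. For some $c_1>0$, a difference of two binomials as in~\eqref{eq:tail} exceeds $\delta_0D/2$ with probability at most $N^{-c_1}$. This follows from the Chernoff bound if $c>0$, and from~\eqref{eq:tail} if $c=0$.

Fix an integer $k>1/c_1$ and distinct nodes $j,i_1,\dots,i_k$. The entries that join the different $i_m$ to nodes outside this set are independent, and they determine $o_{i_m}-d_{i_m}$ up to $O(k)$. So the probability that every $i_m$ is atypical and has $g_{i_mj}=1$ is at most $(pN^{-c_1})^k$. Since $N(Np)^kN^{-c_1k}\to0$, w.h.p.\ every node is used by fewer than $k$ atypical nodes.

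Set $u_j=3/\delta_0$ for atypical $j$, and $u_j=1$ otherwise. Then
\[
\sum_iu_ia_{ij}\le u_jz_j+\kappa o_j/d_{\max}+o(1).
\]
The right side is at most $\rho+\delta_0+o(1)$ if $j$ is typical, and at most $\rho u_j+3$ if it is atypical. In both cases it is at most $ru_j$. Thus $u^\top A^k\le r^ku^\top$ for every $k$, and $\|A^k\|_1\le(3/\delta_0)r^k$.

c) The number of nonzero terms in $[WZ^mW']_{ih}=\sum_kW_{ik}z_k^mW'_{kh}$ is bounded by a binomial count of two-step connections, with parameters $N-2$ and $p^2$. If $Np\le N^{1/3}$, this count exceeds $6$ with probability at most $(Np^2)^7\le N^{-7/3}$. So all these entries are w.h.p.\ $O(\rho^mw^2)$.

If $Np>N^{1/3}$, then $\varepsilon=O(\theta)$. By Bernstein's inequality all the counts are $Np^2+O(\varepsilon Np)$. Each connection contributes $w^2(\zeta^m+O((m+1)\rho^m\varepsilon))$, and $w^2Np^2=\beta$. The last claims were shown in a).
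\end{IEEEproof}

For $c<\infty$, define the \emph{level} $s_i$ as the least $s\in[0,1]$ with $q(s)D\ge d_i$, or as $1$ if there is none. It is a nondecreasing, uniformly continuous function of $d_i/D$. For $c=\infty$ put $s_i=0$.

\begin{lemma}[Counting nodes and edges by level]\label{lem:lev}
For each fixed $\eta>0$, w.h.p.
\begin{equation}\label{eq:lev}
\sum_iN^{s_i}\le N^{1+\eta},\qquad
\sum_{i\ne j}g_{ij}N^{s_i+s_j}\le N^{2+\eta}p .
\end{equation}
Now let $c<\infty$, fix $s,s'>0$ with $s+s'<1$, and let $\cU$ be $\cS$ or $\cS'$. W.h.p.\ there are disjoint sets $\cU_1,\cU_2\subset\cU$, whose nodes have degrees at least $q(s)D$ and $q(s')D$ respectively, such that $\cU_1\times\cU_2$ contains $N^{1-s-s'+o(1)}$ edges.
\end{lemma}
\begin{IEEEproof}
The bounds~\eqref{eq:lev} are trivial for $c=\infty$. For $c<\infty$, \eqref{eq:tail} gives $\P[s_i>s]\le N^{-s+o(1)}$. Splitting $[0,1]$ into finitely many short intervals gives $\E N^{s_i}=N^{o(1)}$. Given $g_{ij}=1$, the levels $s_i$ and $s_j$ are independent and obey the same bound. Markov's inequality gives~\eqref{eq:lev}.

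For the last claim, fix two disjoint subsets of $\cU$ of size $\lfloor N/\log N\rfloor$. Let $\cU_1$ consist of the nodes in the first subset with at least $q(s)D$ neighbors outside both subsets. Define $\cU_2$ likewise from the second subset and $s'$. By independence and~\eqref{eq:tail}, their sizes are w.h.p.\ $N^{1-s+o(1)}$ and $N^{1-s'+o(1)}$. The entries in $\cU_1\times\cU_2$ were not used to select these sets, and $p=N^{-1+o(1)}$. The claim follows.
\end{IEEEproof}

\section{Useful Expansion of Matrix Products}
\begin{lemma}\label{lem:prod}
Let $A$ be nonnegative, with row sums $\rho$ and off-diagonal entries $O(w)$, and let it satisfy b) and c) of Lemma~\ref{lem:typ}. Let $\Pi=A^{k_1}(A^\top)^{k_2}$ and $k=k_1+k_2$. Then all entries of $\Pi-Z^k$ are $O(kr^kw)$, and for $i\ne j$,
\begin{equation}\label{eq:WPi}
[W\Pi]_{ij}=a_{ij}z_j^k+\beta\sum_{m=1}^k\zeta^{m-1}\rho^{k-m}+O(k^2r^k\theta w).
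\end{equation}
Consequently, for a number $b=O(\beta)$ that does not depend on $i\ne j$,
\begin{equation}\label{eq:R0}
[R_0]_{ii}=v_i+O(w),\qquad [R_0]_{ij}=O(w),\qquad
[WR_0]_{ij}=a_{ij}v_j+b+O(\theta w).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write the $m$th factor of $\Pi$ as $Z+W_m$, where $W_m\in\{W,W^\top\}$. Let $\Pi_m$ be the product of the factors after it. Telescoping gives
\begin{equation}\label{eq:tel}
\Pi=Z^k+\sum_{m=1}^kZ^{m-1}W_m\Pi_m .
\end{equation}
By b), the column sums of $\Pi_m$ are $O(r^{k-m})$. The first claim follows.

Multiply~\eqref{eq:tel} on the left by $W$, and consider
\[
\sum_h[WZ^{m-1}W_m]_{ih}[\Pi_m]_{hj}.
\]
Replace each $[WZ^{m-1}W_m]_{ih}$ by $\beta\zeta^{m-1}$. By c), the terms $h\ne i$ contribute an error $O(mr^k\theta w)$. For $h=i$, both the entry and its replacement are $O(\rho^mw)$, while $[\Pi_m]_{ij}=O(kr^{k-m}w)$ by the first claim. So the sum equals $\beta\zeta^{m-1}\sum_h[\Pi_m]_{hj}+O(kr^k\theta w)$.

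If $\beta\ne0$, each factor of $\Pi_m$ has column sums $\rho+O(\theta)$, so $\sum_h[\Pi_m]_{hj}=\rho^{k-m}+O(kr^{k-m}\theta)$. Since $\beta=O(w)$, summing over $m$ proves~\eqref{eq:WPi}. Summing over the products $A^k(A^\top)^k$, $k\ge0$, proves~\eqref{eq:R0}.
\end{IEEEproof}

\section{Gaussian Quadratic Forms}
Let $\gamma$ be a standard Gaussian vector and $B$ a symmetric matrix. The form $\gamma^\top B\gamma$ has variance $2\|B\|_F^2$. Diagonalizing $B$ gives
$\log\E e^{u(\gamma^\top B\gamma-\tr B)}\le u^2\|B\|_F^2/(1-2|u|\|B\|)$ for $2|u|\|B\|<1$. This yields the standard bound~\cite[Sec.~2.4]{BLM}
\begin{equation}\label{eq:quad}
\P\big[|\gamma^\top B\gamma-\tr B|>2\|B\|_F\sqrt\tau+2\|B\|\tau\big]\le2e^{-\tau},\qquad\tau>0 .
\end{equation}
Symmetrizing shows that~\eqref{eq:quad} holds for any square $B$.

\begin{lemma}[Sample correlations]\label{lem:corr}
Fix $A$ with $\|A^k\|=O(r^k)$, and let $n\ge\log N$. For a fixed lag $k$ and any $O(N^2)$ prescribed pairs of vectors $(u,u')$, w.h.p.
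\[
u^\top(\hR_k-R_k)u'=O\big(\|u\|\|u'\|\,\ell/\sqrt n\big)\quad\text{for all these pairs.}
\]
\end{lemma}
\begin{IEEEproof}
Since $\sum_k\|A^k\|=O(1)$, the trajectory is the image of $\gamma=(R_0^{-1/2}y(0),x(1),\dots,x(n))$ under a linear map of norm $O(1)$. So $u^\top\hR_ku'$ is a quadratic form in $\gamma$, of rank $O(n)$ and norm $O(\|u\|\|u'\|/n)$. Apply~\eqref{eq:quad} with $\tau=3\log N$.
\end{IEEEproof}

\begin{lemma}[Maximum of nearly orthogonal forms]\label{lem:max}
Let $B_1,\dots,B_M$ be symmetric, with $M\le N^2$. Suppose that
\[
\max_{a,b}|2\tr(B_aB_b)-I_{ab}|\to0,\qquad \ell\max_a\|B_a\|\to0 ,
\]
where $I$ is the identity. Then $X_a=\gamma^\top B_a\gamma-\tr B_a$ satisfies $\max_aX_a\ge\sqrt{2\log M}-o(\ell)$ w.h.p.
\end{lemma}
\begin{IEEEproof}
We use the interpolation method of~\cite{Cha,NPV,Koi}. Put $\Gamma_{ab}=2\gamma^\top B_aB_b\gamma$. We have $\|B_aB_b\|_F=o(1/\ell)$ and $\|B_aB_b\|=o(1/\ell^2)$. Integrating~\eqref{eq:quad} after a union bound gives
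\[
\varepsilon:=\E\max_{a,b}|\Gamma_{ab}-I_{ab}|\to0 .
\]
Gaussian integration by parts gives $\E[X_a\phi(X)]=\sum_b\E[\Gamma_{ab}\partial_b\phi(X)]$ for smooth bounded $\phi$ with bounded gradient.

Let $X'$ be an independent standard Gaussian vector in $\mathbb R^M$, and let $\Phi(x)=\lambda^{-1}\log\sum_ae^{\lambda x_a}$ with $\lambda>0$. Then $\sum_{a,b}|\partial_{ab}\Phi|\le2\lambda$, and
\[
\Big|\frac{d}{du}\E\,\Phi\big(\sqrt uX+\sqrt{1-u}\,X'\big)\Big|
=\frac12\Big|\sum_{a,b}\E\big[(\Gamma_{ab}-I_{ab})\partial_{ab}\Phi\big]\Big|\le\lambda\varepsilon .
\]
Also $0\le\Phi(x)-\max_ax_a\le2\ell^2/\lambda$. Taking $\lambda=\ell/\sqrt\varepsilon$ gives
\[
\E\max_aX_a\ge\E\max_aX'_a-3\ell\sqrt\varepsilon=\sqrt{2\log M}-o(\ell).
\]
Finally, the Gaussian Poincar\'e inequality bounds the variance of $\max_aX_a$ by $\E\max_a4\|B_a\gamma\|^2\le2(1+\varepsilon)$. Chebyshev's inequality completes the proof.
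\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}: Achievability}\label{app:ach}
Fix a small $\eta>0$, to be chosen in terms of $\epsilon$. Condition on a graph that satisfies Lemma~\ref{lem:typ} and~\eqref{eq:lev}, has a probed edge, and has a fraction at least $(1-p)/2$ of disconnected pairs in $\mathcal P$. All this holds w.h.p. Put
\begin{equation}\label{eq:mu}
\mu_0=w\sqrt n,\qquad \mu_{ij}=a_{ij}\sqrt{n(v_j+\iota v_i)} .
\end{equation}
Since $n\ge n^\star$, we have $\ell=O(\mu_0)$, that is, $\ell/\sqrt n=O(w)$. On edges, $\mu_0/2\le\mu_{ij}=O(\mu_0)$.

\emph{Step 1: Expansion of the scores.}
By~\eqref{eq:R0}, $[R_1]_{ii}=z_i[R_0]_{ii}+[WR_0]_{ii}=z_iv_i+O(w)$. Lemma~\ref{lem:corr} then gives, w.h.p.\ and for $i\ne j$,
\begin{equation}\label{eq:diag}
[\hR_0]_{ii}=v_i+O(w),\quad[\hR_0]_{ij}=O(w),\quad
\widehat z_i=z_i+O(w),\quad\widehat\sigma_i^2=1+O(w).
\end{equation}
By~\eqref{eq:var},
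\[
U_{ij}=\frac1n\sum_{t=1}^nx_i(t)y_j(t-1)+[WR_0]_{ij}
+[W(\hR_0-R_0)]_{ij}+(z_i-\widehat z_i)[\hR_0]_{ij}.
\]
The rows of $W$ have norm $O(\sqrt w)$, so the third term is $O(w^{3/2})$ by Lemma~\ref{lem:corr}. The fourth is $O(w^2)$. Define
\[
\chi_{ij}=\frac{\sum_{t=1}^n\big(x_i(t)y_j(t-1)+\iota\,x_j(t)y_i(t-1)\big)}
{\sqrt{n([R_0]_{jj}+\iota[R_0]_{ii})}} .
\]
The summands are martingale differences, so $\chi_{ij}$ has mean zero and variance one. As in Lemma~\ref{lem:corr}, it is a quadratic form of norm $O(n^{-1/2})$. By~\eqref{eq:quad}, for $\tau\le3\log N$,
\begin{equation}\label{eq:chi}
\P\big[|\chi_{ij}|>\sqrt{2\tau}+O(\theta\mu_0)\big]\le2e^{-\tau}.
\end{equation}
In particular $\max|\chi_{ij}|=O(\mu_0)$ w.h.p. Now insert~\eqref{eq:R0} and~\eqref{eq:diag} into~\eqref{eq:T}. Recall that $b\ne0$ only if all $v_i$ equal $\psi(1)+O(\theta)$. We obtain, w.h.p.\ for all pairs,
\begin{equation}\label{eq:Texp}
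T_{ij}=\mu_{ij}+b_0+\chi_{ij}+O(\theta\mu_0),\qquad
b_0=b\sqrt{(1+\iota)n/\psi(1)} .
\end{equation}

\emph{Step 2: Calibration.}
By Chebyshev's inequality, $\P[|\chi_{ij}|>\theta\ell]\le(\log N)^{-1/3}=o(\alpha_S)$. By Markov's inequality, w.h.p.\ the fraction of pairs with $|\chi_{ij}|>\theta\ell$ is below $\alpha_S/2$. All other pairs have $T_{ij}\ge b_0-O(\theta\mu_0)$. The disconnected ones among them form a fraction bounded away from zero, and they have $T_{ij}\le b_0+O(\theta\mu_0)$. Hence
\begin{equation}\label{eq:bhat}
\widehat b=b_0+O(\theta\mu_0).
\end{equation}
It follows that $\widehat\mu=O(\mu_0)$. Applying~\eqref{eq:Texp} to one fixed probed edge gives $\widehat\mu\ge\mu_0/3$ w.h.p.

\emph{Step 3: Disconnected pairs.}
Order the probed nodes by increasing $v_i$, breaking ties by index, and let $\pi_i$ be the position of $i$. These positions depend only on $G$. By~\eqref{eq:diag} and $w=o(\alpha_S)$, we have $K_i\ge\pi_i$.

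Use~\eqref{eq:chi} with $\tau_{ij}=\log(\pi_i\pi_j)+3\log\log N$. Since
$\sum e^{-\tau_{ij}}\le(1+\log S)^2/(\log N)^3\to0$ and $\sqrt{\log\log N}=O(\theta\mu_0)$, w.h.p.\ all disconnected pairs satisfy
\[
T_{ij}-\widehat b\le\sqrt{2\log(K_iK_j)}+O(\theta\mu_0).
\]
As $\theta\mu_0=o(\alpha_S\widehat\mu)$, none of them passes the test~\eqref{eq:rule}.

\emph{Step 4: Connected pairs.}
We first show that
\begin{equation}\label{eq:K}
K_i\le N^{1+2\eta-s_i}.
\end{equation}
This is trivial for $c=\infty$. For $c<\infty$, each node $k$ counted in $K_i$ has $v_k\le v_i+o(1)$. The function $\psi$ is continuous and strictly decreasing on $[0,1]$, so $d_k\ge d_i-o(D)$, and hence $s_k\ge s_i-o(1)$. The first bound in~\eqref{eq:lev} gives~\eqref{eq:K}.

For an edge, put $\tau'_{ij}=\log(N^{2+2\eta-s_i-s_j}p)$. By~\eqref{eq:lev}, these numbers are positive and $\sum e^{-\tau'_{ij}}\le N^{-\eta}$. By~\eqref{eq:chi}--\eqref{eq:bhat}, w.h.p.\ all probed edges satisfy
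\begin{equation}\label{eq:edge}
T_{ij}-\widehat b\ge\mu_{ij}-\sqrt{2\tau'_{ij}}-O(\theta\mu_0).
\end{equation}
Also by~\eqref{eq:lev}, every edge has $s_i+s_j\le1+2\eta$. Choose $s\in[0,s_i]$ and $s'\in[0,s_j]$ with $s+s'=\min(1,s_i+s_j)$. Then~\eqref{eq:K} gives
\begin{equation}\label{eq:need}
\sqrt{2\log(K_iK_j)}+\sqrt{2\tau'_{ij}}\le L(s+s')+5\sqrt\eta\,\ell .
\end{equation}
Lemma~\ref{lem:typ}a) gives $v_i\ge V(s_i)-o(1)$, and similarly for $j$. The function $V$ is uniformly continuous, and $s,s'$ are within $2\eta$ of $s_i,s_j$. So for small $\eta$, \eqref{eq:nstar} and $n\ge(1+\epsilon)n^\star$ imply
\[
\mu_{ij}^2\ge(1+\epsilon/2)\,L(s+s')^2 .
\]
Since $L\ge\ell$, for small $\eta$ the right side of~\eqref{eq:need} is at most $(1-c_\epsilon)\mu_{ij}$, where $c_\epsilon>0$ depends only on $\epsilon$. By~\eqref{eq:edge},
\[
T_{ij}-\widehat b-\sqrt{2\log(K_iK_j)}\ge c_\epsilon\mu_0/2-O(\theta\mu_0)>\alpha_S\widehat\mu .
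\]
So every probed edge passes the test.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:main}: Converse}\label{app:conv}
Deleting a single edge changes a self-weight at a probed node by about $w$, and this change is as visible as the edge itself. We therefore delete a probed edge in a way that keeps all degrees fixed.

\subsection{Switchings}
Let $e=(i,j)$ be a probed edge. Let $h,k$ be distinct latent nodes with $g_{hk}=1$ and $g_{ik}=g_{hj}=0$. Replace the edges $(i,j),(h,k)$ by $(i,k),(h,j)$, and call the resulting graph $G'$ a \emph{switching of $e$}. It has the same degrees and out-degrees as $G$, and hence the same prior probability. Its probed subgraph is $G_\cS$ without $e$. Let $f_G$ be the density of $Y$ given $G$.

\begin{lemma}[Switching bound]\label{lem:sw}
Let $Q,\lambda>0$. Let $\mathcal E$ be the event that all degrees and out-degrees are at most $2D$, and that some probed edge has at least $Q$ switchings $G'$ with $f_{G'}(Y)\ge\lambda f_G(Y)$. Then every estimator satisfies
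\[
\P[\widetilde G=G_\cS]\le\P[\mathcal E^c]+\frac{4D^2}{Q\lambda}.
\]
\end{lemma}
\begin{IEEEproof}
It suffices to treat deterministic estimators. For $(G,y)\in\mathcal E$,
\[
\P[G]f_G(y)\le\frac1{Q\lambda}\sum_{G'}\P[G']f_{G'}(y),
\]
where the sum is over all switchings of $G$. Sum this over those $G$ with $(G,y)\in\mathcal E$ and $G_\cS=\widetilde G(y)$.

A given $G'$ appears at most $4D^2$ times. Indeed, $(i,j)$ must be the unique edge of $\widetilde G(y)$ that is missing from $G'_\cS$. Then $G$ is determined by a node $k$ with $g'_{ik}=1$ and a node $h$ with $g'_{hj}=1$. Integrating over $y$ proves the lemma.
\end{IEEEproof}

For some $c_0>0$, w.h.p.
\begin{equation}\label{eq:count}
\text{every probed edge has at least $c_0N^2p$ switchings.}
\end{equation}
To see this, note that $\xi<1$ and $\limsup p<1$. So w.h.p.\ all the sets $\{h\in\cS':g_{hj}=0\}$ and $\{k\in\cS':g_{ik}=0\}$, for $i,j\in\cS$, have size of order $N$. They are independent of the edges inside $\cS'$. Given these sets, the number of latent edges between two of them is binomial with mean of order $N^2p$, which is at least of order $N$. The Chernoff bound and a union bound give~\eqref{eq:count}.

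\subsection{The Likelihood Ratio of a Switching}
For a matrix function $F(\omega)$, let $\cT(F)$ be the block Toeplitz matrix with blocks
\[
\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii(t-t')\omega}[F(\omega)]_\cS\,d\omega,\qquad0\le t,t'\le n .
\]
By Parseval's identity,
\begin{equation}\label{eq:toep}
\|\cT(F)\|\le\sup_\omega\|F\|,\qquad
\|\cT(F)\|_F\le\sqrt{n+1}\,\sup_\omega\|[F]_\cS\|_F ,
\end{equation}
and $F\succeq aI$ for all $\omega$ implies $\cT(F)\succeq aI$. Put
\[
H_A=(I-e^{-\ii\omega}A)^{-1},\qquad F_A=H_AH_A^* .
\]
The covariance of $Y$ given $G$ is $\Sigma=\cT(F_A)$. If $\|A^k\|=O(r^k)$, then $H_A$ and its inverse have bounded norms, and so do $\Sigma$ and $\Sigma^{-1}$.

Suppose that another graph $G'$ has matrix $A'=A+E$ with $\|E\|_F=O(w)$. Write $O_F$ and $o_F$ for bounds in Frobenius norm. The resolvent identity gives, uniformly in $\omega$,
\begin{equation}\label{eq:dF}
F_{A'}-F_A=\dot F_A[E]+O_F(w^2),\qquad
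\dot F_A[E]:=e^{-\ii\omega}H_AEF_A+(e^{-\ii\omega}H_AEF_A)^* .
\end{equation}
Let $\Delta=\Sigma^{-1/2}\cT(F_{A'}-F_A)\Sigma^{-1/2}$. By~\eqref{eq:toep},
\begin{equation}\label{eq:crude}
\|\Delta\|=O(w),\qquad\|\Delta\|_F=O(w\sqrt n).
\end{equation}
Write $Y=\Sigma^{1/2}\gamma$, so that $\gamma$ is standard Gaussian given $G$. With $B=\Delta(I+\Delta)^{-1}$,
\begin{align}
\log\frac{f_{G'}(Y)}{f_G(Y)}
&=\tfrac12\gamma^\top B\gamma-\tfrac12\log\det(I+\Delta)\notag\\
&=\tfrac12(\gamma^\top B\gamma-\tr B)-\tfrac14(1+O(w))\|\Delta\|_F^2 .\label{eq:llr}
\end{align}
The second line uses $u/(1+u)-\log(1+u)=-u^2/2+O(|u|^3)$ on the eigenvalues of $\Delta$.

\begin{lemma}[Only the probed edge is visible]\label{lem:llr}
Let $G$ satisfy Lemma~\ref{lem:typ}, let the rule be degree-based, and let $w\sqrt n$ be of order $\ell$. To each probed edge $e=(i,j)$ one can associate a symmetric matrix $\Delta_e$ with $\|\Delta_e\|=O(w)$ and the following properties. Here $\mu_e=\mu_{ij}$ is as in~\eqref{eq:mu}.
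\begin{enumerate}
\item[a)] $\frac12\tr\Delta_e^2=\mu_e^2+o(\ell^2)$. Also $\tr(\Delta_e\Delta_{e'})=o(\ell^2)$ if $e$ and $e'$ have different sets of endpoints.
\item[b)] W.h.p., for all $e$ and all switchings $G'$ of $e$,
\[
\log\frac{f_{G'}(Y)}{f_G(Y)}
=\tfrac12(\gamma^\top\Delta_e\gamma-\tr\Delta_e)-\tfrac12\mu_e^2+o(\ell^2).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Every row and column of $W$ has norm $O(\sqrt w)$, the matrix $H_Z$ is diagonal, and
\[
H_A-H_Z=e^{-\ii\omega}H_AWH_Z=e^{-\ii\omega}H_ZWH_A .
\]
So every row and column of $H_A-H_Z$ has norm $O(\sqrt w)$. The same holds for the Hermitian matrix
\[
F_A-F_Z=H_A(H_A-H_Z)^*+(H_A-H_Z)H_Z^* .
\]
Consequently, for any two nodes $m,m'$,
\begin{equation}\label{eq:local}
\dot F_A[\ee_m\ee_{m'}^\top]=\dot F_Z[\ee_m\ee_{m'}^\top]+O_F(\sqrt w).
\end{equation}
The matrix $\dot F_Z[\ee_m\ee_{m'}^\top]$ is supported on the entries $(m,m')$ and $(m',m)$. Define
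\[
J_e=\ee_i\ee_j^\top+\iota\,\ee_j\ee_i^\top,\qquad
\Lambda_e=-a_{ij}\cT(\dot F_Z[J_e]),\qquad
\Delta_e=\Sigma^{-1/2}\Lambda_e\Sigma^{-1/2}.
\]
By~\eqref{eq:toep}, $\|\Lambda_e\|=O(w)$ and $\|\Lambda_e\|_F=O(\ell)$.

a) The matrix $\Sigma_0=\cT(F_Z)$ is block diagonal across nodes and has a bounded inverse. Let $P_i$ project on the coordinates of node $i$. Then
\[
\|(\Sigma-\Sigma_0)P_i\|=\|\cT((F_A-F_Z)\ee_i\ee_i^\top)\|=O(\sqrt w).
\]
Since $\Lambda_e$ is supported on the node blocks $(i,j)$ and $(j,i)$,
\[
\Sigma^{-1}\Lambda_e-\Sigma_0^{-1}\Lambda_e
=\Sigma^{-1}(\Sigma_0-\Sigma)(P_i+P_j)\Sigma_0^{-1}\Lambda_e=O_F(\sqrt w\,\ell).
\]
Therefore
\[
\tr(\Delta_e\Delta_{e'})=\tr(\Sigma_0^{-1}\Lambda_e\Sigma_0^{-1}\Lambda_{e'})+o(\ell^2).
\]
The trace on the right vanishes if the sets of endpoints differ.

For $e=e'$, use the formula $\frac12\tr[(\Sigma_0^{-1}\dot\Sigma)^2]$ for the Fisher information of a centered Gaussian family whose covariance has derivative $\dot\Sigma$ at $\Sigma_0$. It shows that half the trace is $a_{ij}^2$ times the Fisher information, at $u=0$, of the stationary autoregression with matrix $[Z+uJ_e]_\cS$. By the Markov property, the score of that model is
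\[
\sum_{t=1}^n\big(x_i(t)y_j(t-1)+\iota\,x_j(t)y_i(t-1)\big)
\]
plus an uncorrelated term of bounded variance coming from $y(0)$. The information is thus $n(v_j+\iota v_i)+O(1)$. This proves a).

b) The rule is degree-based and $G'$ has the same degrees as $G$. So the off-diagonal entries of $E=A'-A$ lie only on the four switched edges. All four weights are $(1+o(1))w$. At most four self-weights change, each by a difference of two such weights, that is, by $o(w)$.

Three of the four switched edges have a latent endpoint. For those, the main term in~\eqref{eq:local} vanishes on $\cS\times\cS$. Thus~\eqref{eq:dF} and~\eqref{eq:local} give
\[
[F_{A'}-F_A]_\cS=-a_{ij}\big[\dot F_Z[J_e]\big]_\cS+o_F(w).
\]
By~\eqref{eq:toep}, $\|\Delta-\Delta_e\|_F=o(\ell)$. By~\eqref{eq:crude}, it follows that $\|B-\Delta_e\|_F=o(\ell)$ and $\|B-\Delta_e\|=O(w)$.

Apply~\eqref{eq:quad} to $B-\Delta_e$ with $\tau=5\log N$, and take a union bound over the at most $N^4$ switchings. This allows us to replace $B$ by $\Delta_e$ in~\eqref{eq:llr} at a cost $o(\ell^2)$. By a), $\frac14\|\Delta\|_F^2=\frac12\mu_e^2+o(\ell^2)$, which proves b).
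\end{IEEEproof}

\subsection{Proof of Part ii)}
An estimator may discard samples, so we can take $n=\lfloor(1-\epsilon)n^\star\rfloor$. Then $w\sqrt n$ and every $\mu_e$ are of order $\ell$. We select a family of probed edges that depends only on $G$.

If $c=\infty$, put $s=s'=0$, split $\cS$ into halves $\cU_1,\cU_2$, and take the edges in $\cU_1\times\cU_2$. If $c<\infty$, then $L/\ell$ converges uniformly to a continuous function. So we can fix $s,s'>0$ with $s+s'<1$ at which the ratio in~\eqref{eq:nstar} is eventually at least $1-\epsilon/4$ times its maximum. We then take the probed edges supplied by Lemma~\ref{lem:lev}.

In both cases the family has w.h.p.\ $M=N^{2-s-s'+o(1)}p$ members. They satisfy $v_i\le V(s)+o(1)$ and $v_j\le V(s')+o(1)$. Hence, with $L_1=\sqrt{2\log M}$ and $L_2=\sqrt{2\log(M/p)}$,
\begin{equation}\label{eq:small}
\mu_e^2\le(1-\epsilon/2)L(s+s')^2,\qquad L(s+s')=L_1+L_2+o(\ell).
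\end{equation}

By Lemma~\ref{lem:llr}a), the matrices $B_e=\Delta_e/(2\mu_e)$ satisfy the hypotheses of Lemma~\ref{lem:max}. So w.h.p.\ some edge $e$ of the family has
\[
\tfrac12(\gamma^\top\Delta_e\gamma-\tr\Delta_e)\ge\mu_eL_1-o(\ell^2).
\]
Note that $\log(1/p)=(L_2^2-L_1^2)/2$. By Lemma~\ref{lem:llr}b), every switching $G'$ of this edge satisfies
\begin{align*}
\log\frac{f_{G'}(Y)}{p\,f_G(Y)}
&\ge\mu_eL_1-\tfrac12\mu_e^2+\tfrac12(L_2^2-L_1^2)-o(\ell^2)\\
&=\tfrac12(L_1+L_2-\mu_e)(L_2-L_1+\mu_e)-o(\ell^2).
\end{align*}
The first factor is at least a positive multiple of $\ell$, by~\eqref{eq:small}. So is the second, because $L_2\ge L_1$. The right side is therefore at least $\eta\log N$ for some fixed $\eta>0$.

By~\eqref{eq:count}, Lemma~\ref{lem:sw} applies with $Q=c_0N^2p$, $\lambda=pN^\eta$ and $\P[\mathcal E^c]\to0$. It gives
\[
\P[\widetilde G=G_\cS]\le o(1)+\frac{4D^2}{c_0(Np)^2N^\eta}\to0,
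\]
since $D\le N^{o(1)}Np$.\hfill$\blacksquare$

\section{Proofs of Theorems~\ref{th:order} and~\ref{th:three}}\label{app:rest}
In this appendix $A$ is symmetric, so $\|A\|=\|A\|_1=\rho$ and $R_k=A^k(I-A^2)^{-1}$. The degree estimates in Lemmas~\ref{lem:typ} and~\ref{lem:lev} do not depend on the rule.

\begin{IEEEproof}[Proof of Theorem~\ref{th:order}]
i) As observed in~\cite{CWS}, $R_1-R_3=A$. Every edge has weight at least $\kappa/d_{\max}=(1-o(1))w$. By Lemma~\ref{lem:corr}, the entrywise sampling error is w.h.p.\ $O(\ell/\sqrt n)$. This is below $w/3$ if $C$ is large.

ii) For $c=\infty$ the claim follows from Theorem~\ref{th:main}. For $c<\infty$, apply Lemma~\ref{lem:lev} with $s=s'=1/8$ to both $\cS$ and $\cS'$. We obtain a probed edge $(i,j)$ and $N^{3/4+o(1)}$ latent edges $(h,k)$, all of whose endpoints have degree at least $q(1/8)D$.

At most $8D^2=N^{o(1)}$ of these latent edges have $g_{ik}=1$ or $g_{hj}=1$. Each of the others defines a switching in which all four weights are $O(w)$, so that $\|A'-A\|_F=O(w)$. By~\eqref{eq:crude}, \eqref{eq:llr} and~\eqref{eq:quad}, w.h.p.\ all their log-likelihood ratios are at least
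\[
-O\big(w^2n+w\sqrt n\,\ell+w\ell^2\big)\ge-\tfrac12\log N
\]
if $C$ is large. Lemma~\ref{lem:sw}, with $Q=N^{3/4+o(1)}$ and $\lambda=N^{-1/2}$, completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:three}]
We first check that all edge weights are $O(w)$. This is clear for the Laplacian rule. For the Metropolis rule with $c\ge1$, the Chernoff bound gives $\P[X\le\eta\log N]\le N^{-2/3}$ for small $\eta$, with $X$ as in~\eqref{eq:tail}. The expected number of edges whose two endpoints both have degree at most $\eta\log N$ is then at most $N^2pN^{-4/3}\to0$. So w.h.p.\ every edge weight is at most $\rho/(\eta\log N)=O(w)$.

The proof of Lemma~\ref{lem:typ}c) for $Np\le N^{1/3}$ uses no other property of the weights. Hence Lemma~\ref{lem:prod} applies to both rules, with $\beta=b=0$.

\emph{One-lag and residual estimators.}
By~\eqref{eq:tel} and~\eqref{eq:WPi}, for $i\ne j$,
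\[
[A^k]_{ij}=a_{ij}\sum_{m=1}^kz_i^{m-1}z_j^{k-m}+O(k^3r^k\theta w).
\]
So for any power series $\phi$ with bounded coefficients,
\[
[\phi(A)]_{ij}=a_{ij}\,\frac{\phi(z_i)-\phi(z_j)}{z_i-z_j}+O(\theta w),
\]
where the quotient is read as a derivative if $z_i=z_j$. The choices $\phi(u)=u/(1-u^2)$ and $\phi(u)=-1/(1+u)$ give the two stated formulas.

\emph{Granger estimator.}
We have $\widehat A^{\rm Gra}=A_\cS+\Xi\Omega$, where $\Xi=W_{\cS\cS'}[R_0]_{\cS'\cS}$ and $\Omega=([R_0]_\cS)^{-1}$. All entries of $W$ and $R_0$ are nonnegative, and $[R_0]_{hh}\ge v_h$. So~\eqref{eq:R0} gives
\[
0\le\Xi_{ih}\le[WR_0]_{ih}-a_{ih}v_h=O(\theta w)\quad(h\ne i),\qquad\Xi_{ii}=O(w).
\]
The Schur complement formula for $R_0^{-1}=I-A^2$ gives
\[
\Omega=I-[A^2]_\cS-\sum_{m\ge0}[A^2]_{\cS\cS'}([A^2]_{\cS'})^m[A^2]_{\cS'\cS}.
\]
The $m$th summand is entrywise at most $[A^{2m+4}]_\cS$. Hence $|\Omega_{hj}|\le[R_0]_{hj}$ for all $h,j\in\cS$. Thus $\|\Omega\|_1\le(1-\rho^2)^{-1}$, and $\Omega_{ij}=O(w)$ for $i\ne j$. It follows that $[\Xi\Omega]_{ij}=O(\theta w)$ for $i\ne j$.

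\emph{Consistency.}
The stated gaps follow from $a_{ij}\ge\kappa/d_{\max}$ on edges and $0\le z_i\le\rho$. Under the Laplacian rule, $Da_{ij}\to\kappa$ uniformly on edges, so the Granger estimator is universally consistent.

It remains to show that the other two are not. By Lemma~\ref{lem:lev}, w.h.p.\ some probed edge has both degrees at least $q(1/4)D$. The number of probed edges is of order $N^2p$. So~\eqref{eq:lev} with $\eta=1/16$ shows that some probed edge has both degrees at most $q(1/8)D$. The self-weights at these two edges differ by at least $\kappa(q(1/4)-q(1/8))-o(1)$.

The factor multiplying $a_{ij}$ is strictly increasing in each self-weight for the one-lag estimator, and strictly decreasing for the residual estimator. So in both cases the entries of the two edges differ by an amount of order $1/D$. The distance between the connected and disconnected groups is also $O(1/D)$. Universal consistency would force the ratio of the first quantity to the second to vanish, whatever the scaling. It therefore fails.
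\end{IEEEproof}

\end{document}
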